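\documentclass{amsart}

\usepackage{enumerate,mathrsfs,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Norm}[1]{\left\Vert #1 \right\Vert}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Translation-invariant subspaces of $L^2(G)$]{A short proof of the classification of translation-invariant subspaces of $L^2(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

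\begin{abstract}
Let $H$ be a closed abelian subgroup of a second countable locally compact group $G$. Iverson showed that a Zak transform matches the closed subspaces of $L^2(G)$ invariant under left translation by $H$ with measurable range functions on $\hat H$, and that fiberization does the same when $G$ is abelian. We give a short proof of the full theorem that uses only basic measure theory, uniqueness of Haar measure, and abelian Fourier analysis. The main saving is in the decomposition $G\cong H\times H\backslash G$, which we obtain without rho functions, modular functions, quasi-invariant measures, or descriptive set theory. Short proofs of the accompanying criteria for continuous frames and Riesz bases are included.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}\label{sec:intro}

This note sets out to derive Iverson's classification of translation-invariant spaces \cite[Theorem 5.1]{I} directly from textbook facts. Throughout, $G$ is a second countable locally compact group and $H$ is a closed abelian subgroup. The subgroup acts on $L^2(G)$ by the unitaries
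\[ (L_\xi f)(x)=f(\xi^{-1}x),\qquad \xi\in H, \]
and a closed subspace preserved by all of them is an \emph{$H$-TI space}. The theorem says that each $H$-TI space is cut out by a pointwise condition $(Zf)(\alpha)\in J(\alpha)$, $\alpha\in\hat H$. Here $Z$ is a Zak transform, and $J$ is an essentially unique measurable field of closed subspaces of $L^2(H\backslash G)$. The theorem also computes $J$ from a set of generators, and for abelian $G$ it gives a second description through the fiberization map. The group $G$ need not be unimodular, and $H$ need not be normal, discrete, or cocompact.

Descriptions of this kind begin with Helson \cite{H} and Srinivasan \cite{S}. They were developed for $\mathbb Z^n\subset\mathbb R^n$ by de Boor, DeVore, and Ron \cite{BDR} and Bownik \cite{B}, and for cocompact subgroups of abelian groups by Kamyabi Gol and Raisi Tousi \cite{KR}, Cabrelli and Paternostro \cite{CP}, and Bownik and Ross \cite{BR}. For abelian $G$, the Zak transform version was found independently of \cite{I} by Barbieri, Hern\'andez, and Paternostro \cite{BHP}. See Bownik and Iverson \cite{BI} for later developments.

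The proof in \cite{I} has two parts. The longer one splits Haar measure on $G$ as a product over $H\times H\backslash G$. It starts from a rho function, the associated quasi-invariant measure on $G/H$, and the quotient integral formula on $L^1(G)$. It moves that measure to the right cosets by a computation with modular functions, and it quotes both a Borel section theorem \cite{FG} and the theorem that Borel bijections between Polish spaces have Borel inverses. J\"ustel's later construction of the Zak transform \cite{J}, which covers more general actions, also goes through a quotient integral formula, proved with a Bruhat function. The second part is the classification of multiplication-invariant spaces, which both \cite{I} and \cite{BHP} import from \cite[Theorem 2.4]{BR}.

We replace the first part with one observation. If $\gamma\colon H\backslash G\to G$ is a section and $E\subset H\backslash G$ is relatively compact, then
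\[ B\longmapsto \mu_G\bigl(B\,\gamma(E)\bigr) \]
is a left invariant measure on $H$. It is therefore a multiple of Haar measure, and that multiple is the required measure of $E$. No theory of integration on homogeneous spaces is needed. The section is obtained by maximizing one explicit function over each coset. We prove the second part in full as well. The usual argument, as in \cite{B,CP}, studies the orthogonal projection onto an invariant space in order to show that its range function is measurable and unique. We get both properties from the fact that measurable range functions are exactly the pointwise spans of countably many functions.

The theorems below are not new, and the individual devices have precedents, which we name where they occur. In particular, the orthogonality argument in Proposition \ref{prop:range}(i) is Helson's, and the two transforms are those of \cite{I}. What we contribute is the shorter route to the theorem.

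Section \ref{sec:range} treats range functions over a measure space, and Section \ref{sec:meas} decomposes Haar measure. Section \ref{sec:Zak} constructs the two transforms, and Section \ref{sec:main} states and proves the main theorem. Section \ref{sec:frames}, on which the main theorem does not depend, recovers the frame and Riesz basis criteria of \cite[Theorems 5.4 and 5.5]{I}.

%=====================================================================
\section{Range functions and subspaces of $L^2(X;\K)$}\label{sec:range}

In this section $(X,\mu)$ is a $\sigma$-finite measure space and $\K$ is a separable Hilbert space. We assume that $L^2(X;\K)$ is separable. The terminology follows \cite{BR}.

\begin{defn}
A \emph{range function} $J$ assigns to each $x\in X$ a closed subspace $J(x)\subset\K$. Write $P_J(x)$ for the orthogonal projection onto $J(x)$. Then $J$ is \emph{measurable} if $x\mapsto\langle P_J(x)u,v\rangle$ is measurable for all $u,v\in\K$. A set $\D\subset L^\infty(X)$ is \emph{determining} if the only $f\in L^1(X)$ with $\int_X fg\,d\mu=0$ for all $g\in\D$ is $f=0$.
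\end{defn}

For a range function $J$, put
\[ M_J=\{\varphi\in L^2(X;\K):\varphi(x)\in J(x)\text{ for a.e. }x\}. \]
This subspace is invariant under multiplication by $L^\infty(X)$. It is closed, because a sequence that converges in norm has a subsequence that converges a.e. In the other direction, given a countable set $\F\subset L^2(X;\K)$, we fix measurable representatives of its members and put
\[ J_\F(x)=\overline{\spn}\{\varphi(x):\varphi\in\F\}. \]
The following fact is familiar from direct integral theory; see \cite[Part II, Chapter 1]{D}.

\begin{lemma}\label{lem:span}
A range function is measurable if and only if it has the form $J_\F$ for a countable $\F\subset L^2(X;\K)$.
\end{lemma}

\begin{proof}
Let $(\psi_n)$ list the finite linear combinations of $\F$ with coefficients in $\Q+i\Q$. Then
\[ \langle P_{J_\F}(x)u,u\rangle=\Norm{u}^2-\inf_n\Norm{u-\psi_n(x)}^2 \]
is measurable in $x$, so $J_\F$ is measurable by polarization. Conversely, let $J$ be measurable. Choose a strictly positive $w\in L^2(X)$ and a dense sequence $(u_n)$ in $\K$. The functions
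\begin{equation}\label{eq:dense}
\varphi_n(x)=w(x)P_J(x)u_n
\end{equation}
belong to $L^2(X;\K)$, and at each $x$ their values form a dense subset of $J(x)$.
\end{proof}

The next result is the theorem of Helson \cite{H} and Srinivasan \cite{S}, in the form given by Bownik and Ross \cite[Theorem 2.4]{BR}.

\begin{prop}\label{prop:range}
Let $\D\subset L^\infty(X)$ be a determining set.
\begin{enumerate}[(i)]
\item If $\F\subset L^2(X;\K)$ is countable, then $M_{J_\F}=\overline{\spn}\{g\varphi:g\in\D,\ \varphi\in\F\}$.
\item The map $J\mapsto M_J$ is a bijection from measurable range functions, taken modulo equality a.e., onto the closed subspaces of $L^2(X;\K)$ invariant under multiplication by $\D$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The closed subspace $M_{J_\F}$ contains every $g\varphi$. Suppose that $\psi\in M_{J_\F}$ is orthogonal to all of them. For each $\varphi\in\F$,
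\[ \int_X g(x)\langle\varphi(x),\psi(x)\rangle\,d\mu(x)=0\qquad\text{for all }g\in\D, \]
so the integrable function $\langle\varphi(x),\psi(x)\rangle$ vanishes a.e. Since $\F$ is countable, $\psi(x)\in J_\F(x)\cap J_\F(x)^\perp$ for a.e.\ $x$. Thus $\psi=0$.

(ii) Let $M$ be closed and invariant, and let $\F$ be a countable dense subset of $M$. Then $M\subset M_{J_\F}$ because $M_{J_\F}$ is closed and contains $\F$, while $M_{J_\F}\subset M$ by (i). As $J_\F$ is measurable, the map is onto. Now suppose that $M_J=M_{J'}$ with $J$ and $J'$ measurable. By Lemma \ref{lem:span}, $J=J_\F$ for some countable $\F$. Then $\F\subset M_{J'}$, so $J(x)\subset J'(x)$ a.e. By symmetry, $J=J'$ a.e.
\end{proof}

%=====================================================================
\section{A product decomposition of Haar measure}\label{sec:meas}

Let $\Gamma$ be any closed subgroup of $G$, and fix left Haar measures $\mu_G$ and $\mu_\Gamma$. The space $Y=\Gamma\backslash G$ of right cosets is second countable, locally compact, and Hausdorff, and the quotient map $q\colon G\to Y$ is continuous and open. On such spaces, Borel measures that are finite on compact sets are automatically regular \cite[Theorem 7.8]{F2}, and the Borel $\sigma$-algebra of a product is the product $\sigma$-algebra. Uniqueness of Haar measure \cite[\S2.2]{F} therefore takes the following form: \emph{a left invariant Borel measure on $\Gamma$ that is finite on compact sets equals $c\mu_\Gamma$ for some $c\ge0$.}

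By a \emph{section} we mean a Borel map $\gamma\colon Y\to G$ with $q\circ\gamma=\mathrm{id}_Y$ that takes compact sets to relatively compact sets. Their existence is due to Mackey \cite[Lemma 1.1]{M}; see also \cite{FG}. The proof below is a version of the classical device of selecting an extreme preimage in the Cantor set, for which see Federer and Morse \cite{FM}.

\begin{lemma}\label{lem:section}
A section exists.
\end{lemma}

\begin{proof}
Let $K_1,K_2,\dotsc$ be the closures of the sets in a countable base for $G$ consisting of relatively compact open sets. Every open set is a union of some of the $K_n$, so these sets cover $G$, separate its points, and generate its Borel $\sigma$-algebra. Define
\[ h(x)=\sum_{n=1}^\infty 3^{-n}\one_{K_n}(x). \]
The $n$th ternary digit of $h(x)$ is $\one_{K_n}(x)$, so $h$ is injective and strictly positive. It is upper semicontinuous, being a uniform limit of upper semicontinuous functions. For $t>0$, the closed set $C_t=\{h\ge t\}$ lies in $K_1\cup\dots\cup K_N$ as soon as $3^{-N}<t$, so it is compact. Each coset $y\in Y$ is closed in $G$ and meets some $C_t$. Hence $h$ attains its maximum over $y$ at exactly one point, which we call $\gamma(y)$.

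The sets $\{h\circ\gamma\ge t\}=q(C_t)$ are compact, so $h\circ\gamma$ is Borel. Its ternary digits $\one_{K_n}\circ\gamma$ are then Borel, and therefore so is $\gamma$. Finally, a compact set $E\subset Y$ is covered by the open sets $q(\operatorname{int}K_n)$, $n\le N$, for some $N$, and then $\gamma(E)\subset C_{3^{-N}}$.
\end{proof}

The next theorem contains \cite[Theorems 3.4 and 3.6]{I}. Factoring an invariant measure on a product by uniqueness of Haar measure is a standard technique in the theory of stationary random measures; see, for instance, \cite{K}. Related decompositions along a cross-section are used in statistics \cite{Bo}.

\begin{theorem}\label{thm:product}
For any section $\gamma$, the map $\Theta(\xi,y)=\xi\gamma(y)$ is a Borel isomorphism of $\Gamma\times Y$ onto $G$. There is a unique regular Borel measure $\mu_Y$ on $Y$ such that
\begin{equation}\label{eq:Weil}
\int_G f\,d\mu_G=\int_Y\int_\Gamma f(\xi\gamma(y))\,d\mu_\Gamma(\xi)\,d\mu_Y(y)\qquad\text{for all }f\in L^1(G),
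\end{equation}
and $\Theta$ carries $\mu_\Gamma\otimes\mu_Y$ to $\mu_G$. If $G$ is abelian, then $\mu_Y$ is a Haar measure on the group $Y$.
\end{theorem}

\begin{proof}
Both $\Theta$ and its inverse $x\mapsto\bigl(x\gamma(q(x))^{-1},q(x)\bigr)$ are Borel. Thus $m(S)=\mu_G(\Theta(S))$ is a Borel measure on $\Gamma\times Y$. Fix a compact neighborhood $B_0$ of the identity in $\Gamma$, and define a Borel measure on $Y$ by
\begin{equation}\label{eq:muY}
\mu_Y(E)=\frac{m(B_0\times E)}{\mu_\Gamma(B_0)}=\frac{\mu_G(B_0\gamma(E))}{\mu_\Gamma(B_0)}.
\end{equation}
Let $E\subset Y$ be Borel and relatively compact. Then $\gamma(E)$ is relatively compact, so the left invariant measure $B\mapsto m(B\times E)=\mu_G(B\gamma(E))$ on $\Gamma$ is finite on compact sets. It is therefore a multiple of $\mu_\Gamma$. Evaluating at $B_0$ shows that $\mu_Y(E)<\infty$ and
\[ m(B\times E)=\mu_\Gamma(B)\,\mu_Y(E). \]
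The relatively compact Borel rectangles have finite measure, are closed under intersection, and generate the $\sigma$-algebra, and countably many of them cover $\Gamma\times Y$. Hence $m=\mu_\Gamma\otimes\mu_Y$, and Fubini's theorem gives \eqref{eq:Weil}. Conversely, \eqref{eq:Weil} with $f=\one_{B_0\gamma(E)}$ forces \eqref{eq:muY} for relatively compact $E$, so $\mu_Y$ is unique.

If $G$ is abelian, this same $f$ satisfies $\int_\Gamma f(\xi x)\,d\mu_\Gamma(\xi)=\mu_\Gamma(B_0)\one_E(q(x))$ for every $x\in G$. For $a\in G$, applying \eqref{eq:Weil} to $f$ and to its translate $x\mapsto f(a^{-1}x)$ gives $\mu_Y(E)=\mu_Y(q(a)E)$. Thus the nonzero measure $\mu_Y$ is translation invariant.
\end{proof}

The section fixed in \cite[\S3]{I} is a section in our sense, and by uniqueness $\mu_Y$ is then the measure $\mu_{\Gamma\backslash G}$ constructed there.

%=====================================================================
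\section{The Zak and fiberization unitaries}\label{sec:Zak}

We recall what we need about a second countable locally compact abelian group $\G$; see \cite[Chapter 4]{F}. Its dual $\hat\G$ is second countable, and the characters of $\hat\G$ are exactly the evaluations at points of $\G$. The Fourier transform $\hat f(\alpha)=\int_\G f(x)\overline{\alpha(x)}\,d\mu_\G(x)$ is injective on $L^1(\G)$. For the dual Haar measure $\mu_{\hat\G}$, whose own dual is $\mu_\G$, it induces a unitary $L^2(\G)\to L^2(\hat\G)$ with $(L_xf)^\wedge(\alpha)=\overline{\alpha(x)}\hat f(\alpha)$. Finally, if $\Gamma\subset\G$ is a closed subgroup and $\Gamma^*=\{\kappa\in\hat\G:\kappa|_\Gamma=1\}$, then restriction of characters induces an isomorphism of topological groups $\hat\G/\Gamma^*\cong\hat\Gamma$.

Fix any section $\gamma\colon H\backslash G\to G$, and give $H\backslash G$ the measure of Theorem \ref{thm:product}. For $y\in H\backslash G$ and $\xi\in H$, write $f^y(\xi)=f(\xi\gamma(y))$. The two constructions that follow are those of \cite[Theorem 4.1 and Proposition 4.3]{I}.

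\begin{prop}\label{prop:Zak}
The \emph{Zak transform} $(Zf)(\alpha)(y)=\widehat{f^y}(\alpha)$ is a unitary $Z\colon L^2(G)\to L^2(\hat H;L^2(H\backslash G))$, and $(ZL_\xi f)(\alpha)=\overline{\alpha(\xi)}\,(Zf)(\alpha)$ for $\xi\in H$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:product} and Fubini's theorem, $f\mapsto(y\mapsto f^y)$ is a unitary from $L^2(G)$ onto $L^2(H\backslash G;L^2(H))$. Applying the Fourier transform of $H$ to the values and then interchanging the two variables gives $Z$. The last assertion holds because $(L_\xi f)^y=L_\xi(f^y)$.
\end{proof}

Now suppose that $G$ is abelian. Identify $\hat G/H^*$ with $\hat H$, and fix any section $\beta\colon\hat H\to\hat G$. Applied to $H^*\subset\hat G$, Theorem \ref{thm:product} produces a Haar measure on $\hat H$. By \eqref{eq:muY}, this measure is $\mu_{\hat H}$ for exactly one scaling of the Haar measure on $H^*$, and we adopt that scaling. It is the one used in \cite{I}, where these measures also satisfy \eqref{eq:Weil}.

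\begin{prop}\label{prop:Fib}
If $G$ is abelian, the \emph{fiberization map} $(\T f)(\alpha)(\kappa)=\hat f(\beta(\alpha)\kappa)$ is a unitary $\T\colon L^2(G)\to L^2(\hat H;L^2(H^*))$, and $(\T L_\xi f)(\alpha)=\overline{\alpha(\xi)}\,(\T f)(\alpha)$ for $\xi\in H$.
\end{prop}

\begin{proof}
The map $\T$ is the Fourier transform of $G$, followed by the unitary $L^2(\hat G)\to L^2(\hat H;L^2(H^*))$ from Theorem \ref{thm:product}. The last assertion holds because $\beta(\alpha)\kappa$ restricts to $\alpha$ on $H$.
\end{proof}

%=====================================================================
\section{The classification of $H$-TI spaces in $L^2(G)$}\label{sec:main}

From here on, $(U,\K)$ stands for either of the pairs
\[ \bigl(Z,\ L^2(H\backslash G)\bigr)\qquad\text{or, when $G$ is abelian,}\qquad\bigl(\T,\ L^2(H^*)\bigr). \]
In both cases $U\colon L^2(G)\to L^2(\hat H;\K)$ is unitary, $\K$ is separable, and
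\begin{equation}\label{eq:intertwine}
(UL_\xi f)(\alpha)=\overline{\alpha(\xi)}\,(Uf)(\alpha).
\end{equation}
For a family $\A\subset L^2(G)$ and a range function $J\colon\hat H\to\{\text{closed subspaces of }\K\}$, put
\begin{align*}
S^H(\A)&=\overline{\spn}\{L_\xi f:\xi\in H,\ f\in\A\},\\
V_J&=\{f\in L^2(G):(Uf)(\alpha)\in J(\alpha)\text{ for a.e. }\alpha\in\hat H\}.
\end{align*}
We come to the main theorem. The case $U=Z$ is part (i) of \cite[Theorem 5.1]{I}. The case $U=\T$, with $\hat H$ read as $\hat G/H^*$, is part (ii).

\begin{theorem}\label{thm:main}
The map $J\mapsto V_J$ is a bijection from the measurable range functions
\[ J\colon\hat H\to\{\text{closed subspaces of }\K\}, \]
taken modulo equality a.e., onto the $H$-TI spaces in $L^2(G)$. If $\A\subset L^2(G)$ and $\A_0$ is a countable dense subset of $\A$, then $S^H(\A)=S^H(\A_0)=V_J$ for the measurable range function
\begin{equation}\label{eq:J}
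J(\alpha)=\overline{\spn}\{(Uf)(\alpha):f\in\A_0\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\D$ consist of the functions $\alpha\mapsto\overline{\alpha(\xi)}$, $\xi\in H$. These are all the characters of $\hat H$, so $\D$ is determining by injectivity of the Fourier transform on $L^1(\hat H)$. The space $L^2(\hat H;\K)\cong L^2(G)$ is separable. By \eqref{eq:intertwine}, $U$ matches the $H$-TI spaces with the closed subspaces invariant under multiplication by $\D$, and $UV_J=M_J$. The bijection is therefore Proposition \ref{prop:range}(ii). With $\F=U\A_0$, Lemma \ref{lem:span} and Proposition \ref{prop:range}(i) show that \eqref{eq:J} is measurable and that $V_J=S^H(\A_0)$. Finally, $S^H(\A_0)$ is an $H$-TI space containing $\overline{\A_0}\supseteq\A$, so it equals $S^H(\A)$.
\end{proof}

Since Section \ref{sec:range} allows any $\sigma$-finite measure space, measurability in the theorem may refer either to the Borel $\sigma$-algebra of $\hat H$ or to its completion.

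%=====================================================================
\section{Frames and Riesz bases of translates}\label{sec:frames}

The two theorems of this section are \cite[Theorems 5.4 and 5.5]{I}, for both choices of $U$. As in Bownik \cite[Theorem 2.3]{B}, each is proved by localizing an integrated inequality.

\subsection{Continuous frames}

Let $(\M,\mu_\M)$ be a complete $\sigma$-finite measure space. Let $\A=(f_t)_{t\in\M}\subset L^2(G)$ be \emph{jointly measurable}, meaning that some measurable $F\colon\M\times G\to\C$ satisfies $F(t,\cdot)=f_t$ in $L^2(G)$ for a.e.\ $t$.

We first choose representatives of the functions $Uf_t$. Take a dense sequence $(g_n)$ in $L^2(G)$ and Borel representatives of the $Ug_n$. Each function $t\mapsto\Norm{f_t-g_n}$ is measurable by Tonelli's theorem, and hence so is $n_k(t)=\min\{n:\Norm{f_t-g_n}<2^{-k}\}$. Put
\[ \Phi(t,\alpha)=\lim_{k\to\infty}(Ug_{n_k(t)})(\alpha) \]
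where the limit exists, and $\Phi(t,\alpha)=0$ elsewhere. Then $\Phi$ is measurable on $\M\times\hat H$. For every $t$ we have $\Phi(t,\cdot)=Uf_t$ a.e., since the errors $2^{-k}$ are summable. We interpret $(Uf_t)(\alpha)$ as $\Phi(t,\alpha)$. Any other jointly measurable choice agrees with $\Phi$ a.e., and so leads to the same condition (ii) below. The function $(t,\xi)\mapsto\langle g,L_\xi f_t\rangle=\lim_k\langle g,L_\xi g_{n_k(t)}\rangle$ is likewise measurable for each $g\in L^2(G)$.

\begin{theorem}\label{thm:frame}
Let $\A$ be as above, let $\A_0\subset\A$ be countable and dense, and define $J$ by \eqref{eq:J} using Borel representatives. For $0<A\le B<\infty$, the following are equivalent.
\begin{enumerate}[(i)]
\item The translates $L_\xi f_t$ form a continuous frame for $S^H(\A)$ with bounds $A,B$; that is,
\[ A\Norm{g}^2\le\int_\M\int_H|\langle g,L_\xi f_t\rangle|^2\,d\mu_H(\xi)\,d\mu_\M(t)\le B\Norm{g}^2\qquad\text{for all }g\in S^H(\A). \]
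\item For a.e.\ $\alpha\in\hat H$,
\begin{equation}\label{eq:fiberframe}
A\Norm{u}^2\le\int_\M|\langle u,(Uf_t)(\alpha)\rangle|^2\,d\mu_\M(t)\le B\Norm{u}^2\qquad\text{for all }u\in J(\alpha).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Plancherel's identity $\|\hat b\|_2=\|b\|_2$ holds for every $b\in L^1(\hat H)$ if we allow the value $\infty$. Indeed, let $(e_n)\subset C_c(\hat H)$ be an approximate identity with $\|e_n\|_1=1$. Then $b*e_n\in L^1\cap L^2$, so $\|b*e_n\|_2=\|\hat b\,\hat e_n\|_2\le\|\hat b\|_2$. By Fatou's lemma along a subsequence, $b\in L^2$ whenever $\hat b\in L^2$.

Take $\psi=Ug$ and $b(\alpha)=\langle\psi(\alpha),(Uf_t)(\alpha)\rangle$. By \eqref{eq:intertwine}, $\langle g,L_\xi f_t\rangle=\hat b(\xi^{-1})$. Write $Q_\alpha(u)$ for the integral in \eqref{eq:fiberframe}. By Plancherel's identity, Tonelli's theorem, and Theorem \ref{thm:main}, condition (i) says that
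\begin{equation}\label{eq:intframe}
A\Norm{\psi}^2\le\int_{\hat H}Q_\alpha(\psi(\alpha))\,d\mu_{\hat H}(\alpha)\le B\Norm{\psi}^2\qquad\text{for all }\psi\in M_J.
\end{equation}
This follows from (ii) by integration. Conversely, apply \eqref{eq:intframe} to $\psi=\one_E\varphi_n$, with $\varphi_n$ as in \eqref{eq:dense} and $E$ an arbitrary Borel set. We find that, for $\alpha$ outside a single null set, the inequalities \eqref{eq:fiberframe} hold on the dense subset $\{\varphi_n(\alpha)\}_n$ of $J(\alpha)$. Fatou's lemma extends the upper bound to all of $J(\alpha)$. The seminorm $Q_\alpha^{1/2}$ is then continuous on $J(\alpha)$, so the lower bound extends too.
\end{proof}

\subsection{Riesz bases}

A countable family $(v_i)$ in a Hilbert space is a \emph{Riesz basis} for its closed span, with bounds $A,B$, if
\[ A\sum_i|c_i|^2\le\Bigl\|\sum_ic_iv_i\Bigr\|^2\le B\sum_i|c_i|^2 \]
for all finitely supported scalar families $(c_i)$.

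\begin{theorem}\label{thm:Riesz}
Assume that $H$ is discrete, with counting measure, and let $\A=(f_i)_{i\in I}\subset L^2(G)$ be countable. Define $J$ by \eqref{eq:J} with $\A_0=\A$. For $0<A\le B<\infty$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(L_\xi f_i)_{\xi\in H,\,i\in I}$ is a Riesz basis for $S^H(\A)$ with bounds $A,B$.
\item For a.e.\ $\alpha\in\hat H$, $((Uf_i)(\alpha))_{i\in I}$ is a Riesz basis for $J(\alpha)$ with bounds $A,B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both families have the stated closed spans by definition, so only the inequalities are at issue. The group $\hat H$ is compact, and its characters are orthonormal. Encode finitely supported coefficients $(c_{\xi,i})$ by the trigonometric polynomials $p_i(\alpha)=\sum_\xi c_{\xi,i}\overline{\alpha(\xi)}$. By \eqref{eq:intertwine}, condition (i) says that
\[ A\int_{\hat H}\sum_i|p_i|^2\,d\mu_{\hat H}\le\int_{\hat H}\Bigl\|\sum_ip_i(\alpha)(Uf_i)(\alpha)\Bigr\|^2d\mu_{\hat H}(\alpha)\le B\int_{\hat H}\sum_i|p_i|^2\,d\mu_{\hat H} \]
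for all finitely supported families $(p_i)$ of trigonometric polynomials. This follows from (ii) by integration.

Conversely, assume (i). Fix a finitely supported $a=(a_i)\in l^2(I)$ whose entries have rational real and imaginary parts, and put $r(\alpha)=\|\sum_ia_i(Uf_i)(\alpha)\|^2$. Taking $p_i=a_ip$ gives
\[ A\Norm{a}^2\int_{\hat H}|p|^2\,d\mu_{\hat H}\le\int_{\hat H}|p|^2\,r\,d\mu_{\hat H}\le B\Norm{a}^2\int_{\hat H}|p|^2\,d\mu_{\hat H} \]
for every trigonometric polynomial $p$. Since $r$ is integrable, the Stone--Weierstrass theorem extends this to all continuous $p$. Then $|p|^2$ can be any nonnegative continuous function, so $A\Norm{a}^2\le r\le B\Norm{a}^2$ a.e. There are only countably many such $a$, so one null set serves for all of them. Outside that set, the inequalities pass to every finitely supported $a$ by continuity, which is (ii).
\end{proof}

%=====================================================================
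\end{document}
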